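\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\hhin}{\hat h_{\mathrm{in}}}

\title{Sharp Gevrey thresholds for Landau damping on expanding backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

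\begin{document}

\begin{abstract}
We determine the Gevrey classes in which the Poisson equilibrium of a charged plasma on an expanding $3$-torus is nonlinearly damped. For the scale factor $a(t)=t^q$ with $q\in(0,\frac12)$, we prove Landau damping for Gevrey-$\frac1\gamma$ perturbations with four velocity moments in $L^2$ whenever $\gamma\geq\frac{1-q}{3-5q}$, endpoint included. Outside the analytic class both requirements are necessary: the damping estimates fail for the nonlinear system if either $\gamma$ or the number of moments is lowered. For analytic data and sufficiently hot equilibria, we also prove damping at the critical rate $q=\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a positive nondecreasing scale factor on $[t_0,\infty)$, where $t_0>0$, and let
\[
f_0(t,v)=\mu(a(t)v),\qquad \mu(v)=\frac1{\pi^2}\frac{\theta}{(\theta^2+|v|^2)^2},\qquad\theta>0,
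\]
be the expanding Poisson equilibrium. In comoving coordinates on $\T^3\times\R^3$, a charge-neutral perturbation $g$ of $f_0$ obeys the repulsive Vlasov--Poisson system
\begin{equation}\label{eq:vp}
\begin{gathered}
\del_tg+\frac va\cdot\nabla_xg-\frac{\dot a}a\,v\cdot\nabla_vg-\frac1a\nabla_xW\cdot\nabla_v(f_0+g)=0,\\
\Delta W=-4\pi a^2\underline\rho,\qquad \underline\rho=\int_{\R^3}g\,dv.
\end{gathered}
\end{equation}
Landau damping for \eqref{eq:vp} was first studied by Fajman and Urban \cite{FU26}. For $a(t)=t^q$, their main theorem concerns $q<\frac12$ and Gevrey-$\frac1\gamma$ data with $\gamma>\frac{2+q}{6-7q}$, and they leave the optimal regularity open. We find the exact threshold.

\begin{theorem}[Rough statement of the main result]\label{thm:rough}
Let $a(t)=t^q$ with $q\in(0,\frac12]$, and set
\[
\gamma_q=\frac{1-q}{3-5q}.
\]
\begin{enumerate}
\item If $q<\frac12$ and $\gamma_q\leq\gamma\leq1$, perturbations that are small in a Gevrey-$\frac1\gamma$ norm with weight $\jb v^4$ scatter in that Gevrey class. Their density contrast $a^3\underline\rho$ is $O(\exp(-ct^{(1-2q)\gamma}))$.
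\item If $q=\frac12$ and $\theta>\frac38$, small analytic perturbations with the same weight scatter, and their density contrast is $O(t^{-\frac12-c})$.
\item The scattering estimate is false if $\gamma<\gamma_q$, for any polynomial weight. It is also false for every $\gamma<1$ if the weight is $\jb v^m$ with $m<4$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{thm:main} and \ref{thm:sharp}. At $q=\frac13$, for example, the condition $\gamma>\frac7{11}$ is replaced by the necessary and sufficient condition $\gamma\geq\frac12$.

\subsection{Connection to previous work}

\subsubsection{The classical Vlasov--Poisson system}
Without expansion, nonlinear Landau damping is due to Mouhot and Villani \cite{MV11}. The range $\gamma>\frac13$ was reached in \cite{BMM16}, with a shorter proof in \cite{GNR21}, and the endpoint $\gamma=\frac13$ by Ionescu, Pausader, Wang and Widmayer \cite{IPWW24}. Our Fourier multiplier is an adaptation of the one introduced in \cite{IPWW24}. The commutator estimate and the Schur test in Section \ref{sec:nonlin} follow the scheme of \cite{BMM16}.

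The obstruction at low regularity comes from chains of plasma echoes. These were constructed by Bedrossian \cite{Bed21}, by Zillinger \cite{Zil20} for the linearisation around travelling waves, and recently by Luo \cite{Luo26} for the nonlinear system at the Gevrey-$3$ threshold. We use a background wave that generates no field, as in \cite{Zil20}, and compare a linear chain with its nonlinear corrections, as in \cite{DM23,Luo26}. The necessity of the velocity weight rests on the classical bump-on-tail instability, see \cite{Pen60}.

\subsubsection{Expanding backgrounds}
For the free relativistic Vlasov equation on an expanding torus, Taylor and Velozo Ruiz \cite{TVR25} established phase mixing for $q<\frac12$ and a weaker form of it at $q=\frac12$. The closest work to ours is \cite{FU26}. From it we take the model, the change of variables in Section \ref{subsec:transform}, and the observation that the Poisson equilibrium reduces the linear density equation to an oscillator.

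Our hypothesis has a stronger velocity weight than that of \cite[Theorem 2.8]{FU26}. For $\gamma<1$ this cannot be avoided: part (3) above shows that the statement there needs such a correction, see Remark \ref{rem:FU}. We use no estimate from \cite{FU26}.

\subsection{Organisation}
Section \ref{sec:prelim} contains the setup and the precise results. The linear theory is developed in Section \ref{sec:lin}. Nonlinear damping is proved in Section \ref{sec:nonlin} for $q<\frac12$ and in Section \ref{sec:crit} for $q=\frac12$. Section \ref{sec:sharp} contains the two counterexamples.

\section{Preliminaries, main theorem and proof overview}\label{sec:prelim}

\subsection{Notation}
We write $\T=\R/2\pi\Z$, $\jb{k,\xi}=(1+|k|^2+|\xi|^2)^{1/2}$ and
\[
\hat f(k,\xi)=(2\pi)^{-3}\int_{\T^3\times\R^3}f\,e^{-ik\cdot x-i\xi\cdot v}\,dx\,dv.
\]
For functions of $v$ alone we omit $k=0$, so that $\hat\mu(\xi)=e^{-\theta|\xi|}$. The weighted Gevrey norms are
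\[
\|f\|_{\lambda,\gamma,m}=\big\|\jb v^m e^{\lambda\jb{\nabla_{x,v}}^\gamma}f\big\|_{L^2(\T^3\times\R^3)}.
\]
For integer $m$, this is equivalent to $\sum_{|\alpha|\leq m}\|e^{\lambda\jb{k,\xi}^\gamma}\del_\xi^\alpha\hat f\|_{\ell^2L^2}$. Implicit constants may depend on $\theta$, the scale factor and the regularity parameters, but not on the size of the data.

\subsection{Transforming the Vlasov--Poisson system}\label{subsec:transform}
Following \cite{FU26}, we set
\[
\tau=\int_{t_0}^ta(t')^{-2}dt',\quad h(\tau,x,v)=g\Big(t,x+\tau v,\frac v{a(t)}\Big),\quad\rho=a^3\underline\rho,\quad\kappa(\tau)=4\pi a(t).
\]
For $a(t)=t^q$, one finds
\[
\kappa(\tau)=4\pi\big((1-2q)\tau+t_0^{1-2q}\big)^\beta,\qquad\beta=\frac q{1-2q},\qquad\gamma_q=\frac{1+\beta}{3+\beta}
\]
if $q<\frac12$, and $\kappa(\tau)=4\pi\sqrt{t_0}\,e^{\tau/2}$ if $q=\frac12$. For $q>\frac12$ the range of $\tau$ is bounded, so phase mixing remains incomplete.

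With $\nabla^\tau=\nabla_v-\tau\nabla_x$, the system \eqref{eq:vp} becomes
\begin{equation}\label{eq:h}
\del_\tau h+E(\tau,x+\tau v)\cdot\nabla^\tau(\mu+h)=0,\qquad \hat E_k=-i\kappa\frac k{|k|^2}\hat\rho_k,\qquad\hat\rho_k(\tau)=\hat h(\tau,k,k\tau).
\end{equation}
The datum $\hin=h(0)$ is always real with zero mean. By a solution we mean one for which $\jb v^2h$ is continuous in time with values in every Sobolev space. An $L^2$ estimate for $\jb v^2$ times the difference of two solutions shows that solutions are unique.

In integrated form, \eqref{eq:h} reads $h=\hin+\cN(h,\mu+h)$, where
\begin{equation}\label{eq:N}
\widehat{\cN(f,g)}(\tau,k,\xi)=-\sum_{l\neq0}\int_0^\tau\kappa(s)\frac{l\cdot(\xi-ks)}{|l|^2}\hat f(s,l,ls)\,\hat g(s,k-l,\xi-ls)\,ds.
\end{equation}
Taking $\xi=k\tau$ with $k\neq0$ gives the Volterra equation
\begin{gather}
\hat\rho_k(\tau)+\int_0^\tau(\tau-s)e^{-\theta|k|(\tau-s)}\kappa(s)\hat\rho_k(s)\,ds=S_k(\tau),\label{eq:volterra}\\
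S_k(\tau)=\hhin(k,k\tau)-\sum_{l\neq0}\frac{k\cdot l}{|l|^2}\int_0^\tau(\tau-s)\kappa(s)\hat\rho_l(s)\hat h(s,k-l,k\tau-ls)\,ds.\label{eq:source}
\end{gather}

\subsection{Main theorem}

\begin{theorem}[Landau damping]\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[(P)] The function $\kappa\in C^1([0,\infty))$ is positive and nondecreasing, and $\kappa\lesssim\jb\tau^\beta$ for some $\beta\geq0$. Further, $\frac{1+\beta}{3+\beta}\leq\gamma\leq1$ and $\lambda_0>0$, with $\lambda_0\leq\theta$ if $\gamma=1$.
\item[(C)] One has $a(t)=t^{1/2}$, $\gamma=1$ and $0<\lambda_0\leq\theta-\frac38$.
\end{itemize}
Let $\lambda_1\in(0,\lambda_0)$. If $\eps=\|\hin\|_{\lambda_0,\gamma,4}$ is sufficiently small, then \eqref{eq:h} has a global solution. For every $N\geq0$ and all $\tau\geq0$, it satisfies
\begin{equation}\label{eq:main1}
\|\jb\nabla^Nh(\tau)\|_{\lambda_1,\gamma,2}+\sup_{k\neq0}\jb{k,k\tau}^Ne^{\lambda_1\jb{k,k\tau}^\gamma}\kappa(\tau)|\hat\rho_k(\tau)|\lesssim_N\eps.
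\end{equation}
Moreover, there is a profile $h_\infty$ with zero mean such that, for $0\leq\lambda\leq\lambda_1$,
\begin{equation}\label{eq:main2}
\|h(\tau)-h_\infty\|_{\lambda,\gamma,2}+\kappa(\tau)\big\|e^{\lambda\jb\nabla^\gamma}\rho(\tau)\big\|_{L^2(\T^3)}\lesssim\eps\,e^{-(\lambda_1-\lambda)\jb\tau^\gamma}.
\end{equation}
\end{theorem}

Case (P) includes all scale factors admitted in \cite{FU26}, and it drops the Liouville--Green condition imposed there. To state the converse, we isolate a weak consequence of \eqref{eq:main2}.

\begin{definition}\label{def:uniform}
A datum is \emph{admissible} if it is a Schwartz function with zero mean and $\mu+\hin\geq0$. We say that \emph{uniform damping holds in the class $(\gamma,m)$} if there are $\lambda_0\geq\lambda>0$ and $\eps_0,C>0$ such that every admissible datum with $\|\hin\|_{\lambda_0,\gamma,m}\leq\eps_0$ has a global solution with
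\begin{equation}\label{eq:uniform}
\|h(\tau')-h(\tau)\|_{\lambda,\gamma,0}\leq Ce^{-\lambda\tau^\gamma}\qquad\text{for all }\tau'\geq\tau\geq0.
\end{equation}
\end{definition}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $a(t)=t^q$ with $q\in(0,\frac12]$, and let $\theta>0$, $\gamma\in(0,1)$ and $m\geq0$. Uniform damping holds in the class $(\gamma,m)$ if and only if $\gamma\geq\gamma_q$ and $m\geq4$.
\end{theorem}

The negative part concerns the estimate for the profile $h$; we do not assert that the field fails to decay. For analytic data, we leave open the least admissible weight and the case $q=\frac12$, $\theta\leq\frac38$, in which \eqref{eq:main1} itself cannot hold by Remark \ref{rem:rate}.

\begin{remark}\label{rem:FU}
The hypothesis of \cite[Theorem 2.8]{FU26} has $m=0$, and its proof uses $m=3$. For $\gamma<1$, both versions are ruled out by Theorem \ref{thm:sharp}. The step affected is the term $l=k$ of \cite[Lemma 4.4]{FU26}. In the notation used there, for $|k|=1$ the region $1\leq t-s\leq2$ contributes a quantity of order $\jb t^{\beta+\beta'-\eta}$, which exceeds the asserted bound $\jb t^{-\eta}$.
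\end{remark}

\subsection{Multipliers and velocity weights}
Until the end of Section \ref{sec:crit}, we assume (P) or (C); in particular $\gamma\geq\frac13$. With $\delta=(\lambda_0-\lambda_1)/4$, define
\[
\Lambda(\tau,r)=r^{1/4}+r^\gamma\Big[\lambda_1+\delta(1+\tau)^{-1/4}+\delta(1+\tau r^{\gamma-1})^{-1/4}\Big],\qquad A(\tau,\zeta)=e^{\Lambda(\tau,\jb\zeta)}
\]
for $\zeta=(k,\xi)$. For every $N$,
\begin{equation}\label{eq:Asize}
\jb\zeta^Ne^{\lambda_1\jb\zeta^\gamma}\lesssim_NA(\tau,\zeta)\lesssim e^{(\lambda_0-\delta)\jb\zeta^\gamma}.
\end{equation}

\begin{lemma}[Multiplier estimates]\label{lem:A}
For $r\geq1$ and all $\zeta,\zeta'$,
\begin{gather}
A(\tau,\zeta+\zeta')\leq A(\tau,\zeta)A(\tau,\zeta')\exp\big(-\tfrac12\min\{\jb\zeta,\jb{\zeta'}\}^{1/4}\big),\label{eq:sub}\\
0\leq\del_r\Lambda\lesssim r^{\gamma-1},\qquad\jb\tau^{-5/4}r^\gamma\lesssim-\del_\tau\Lambda\lesssim\jb\tau^{-1}r^\gamma.\label{eq:der}
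\end{gather}
Now let $0\leq s\leq\tau$, $k\neq0$, $l\in\Z^3$, and put
\[
r=\jb{k,k\tau},\quad\cD=\Lambda(s,r)-\Lambda(\tau,r),\quad X=\jb\tau r^{\gamma-1},\quad d=\jb{k-l,k\tau-ls}.
\]
Then $|k|(\tau-s)\leq d\jb s$ and, for every $N\geq0$,
\begin{gather}
\jb\tau^Ne^{-\cD/2}\lesssim_N\jb s^N,\label{eq:time}\\
A(\tau,k,k\tau)\lesssim_NA(s,k,ks)\,A(s,0,k(\tau-s))\,\jb{k(\tau-s)}^{-N},\label{eq:diag}\\
X^Ne^{-\cD/2}\lesssim_Nd^N\qquad\text{if }l\neq k.\label{eq:echo}
\end{gather}
\end{lemma}

\begin{proof}
The function $\Lambda-r^{1/4}$ increases in $r$ and its quotient by $r$ does not, so it is subadditive. Also $(r+r')^{1/4}\leq r^{1/4}+\frac14(r')^{1/4}$ for $r'\leq r$. This proves \eqref{eq:sub}, and \eqref{eq:der} follows by differentiation. The bound on $|k|(\tau-s)$ comes from
\begin{equation}\label{eq:gap}
k(\tau-s)=(k\tau-ls)-(k-l)s.
\end{equation}

If $\tau\geq1$ and $s\leq\tau/2$, then $\cD\gtrsim\tau^{-1/4}r^\gamma\geq r^{1/12}$. Together with \eqref{eq:sub}, this gives the last three claims. Otherwise, $\jb\tau\leq2\jb s$ and $\jb{k(\tau-s)}\leq\jb{k,ks}$, which gives \eqref{eq:time} and, by \eqref{eq:sub}, also \eqref{eq:diag}.

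Since $X\leq\jb\tau$, it remains to prove \eqref{eq:echo} for $\tau\geq4d$ and $s\geq\tau/2$. In that case \eqref{eq:gap} yields $|k|(\tau-s)\geq\tau/4$. Differentiating the last term of $\Lambda$ in time and using $r\simeq|k|\tau$, we get
\[
\cD\gtrsim\frac\tau{|k|}\,r^{2\gamma-1}(1+X)^{-5/4}\simeq X^2(1+X)^{-5/4}.\qedhere
\]
\end{proof}

The weight $\jb v^4$ cannot be propagated, because $\jb v^4\nabla\mu\notin L^2$. We therefore localise it to slabs. For unit vectors $e$ and $u\in\R$, let
\[
w_{e,u}(v)=\frac{(\theta-ie\cdot v)^2}{\theta+i(u-e\cdot v)},\quad\|f\|_\tau^2=\sum_{|\alpha|\leq2}\|A(\tau,\cdot)\del_\xi^\alpha\hat f\|_{\ell^2L^2}^2,\quad G_\tau[f]=\sup_{e,u}\|w_{e,u}f\|_\tau.
\]
We define $G^-_\tau$ in the same way, with $A(\tau,\zeta)/\jb\zeta$ in place of $A(\tau,\zeta)$.

\begin{lemma}[Velocity weights]\label{lem:w}
Multiplication by $\nabla w_{e,u}/w_{e,u}$ is bounded for the norm $\|A\hat f\|_{\ell^2L^2}$, uniformly in $e,u,\tau$. Moreover, $G_\tau[\nabla\mu]\lesssim1$ and
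\begin{equation}\label{eq:sob}
\Big(\sum_k\sup_\xi|A(\tau,k,\xi)\hat f(k,\xi)|^2\Big)^{1/2}\lesssim\|f\|_\tau\lesssim G_\tau[f]\lesssim\|f\|_{\lambda_0,\gamma,4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Asize}, $A(\tau,0,\xi)\lesssim e^{(\theta-c)|\xi|}$ for some $c>0$. Hence \eqref{eq:sub} shows that
\[
\frac1{\theta+i(u-e\cdot v)}=\int_0^\infty e^{-(\theta+iu)y}e^{iy\,e\cdot v}\,dy
\]
is a uniformly bounded multiplier. This proves the first claim and, as $w_{e,0}=\theta-ie\cdot v$, the last two inequalities in \eqref{eq:sob}. The first inequality is the Sobolev embedding on unit balls in $\xi$.

For $|\alpha|\leq2$, the function $v^\alpha w_{e,u}\nabla\mu$ is holomorphic in $|\operatorname{Im}v|<\theta$. In each smaller tube it is bounded by $C\jb{e\cdot v}^2\jb{u-e\cdot v}^{-1}\jb v^{-3}$, evaluated at $\operatorname{Re}v$. The integral of $\jb v^{-6}$ over the plane $e\cdot v=y$ is $C\jb y^{-4}$, so the $L^2$ norm of this majorant is independent of $e$ and $u$. Shifting contours in the Fourier transform gives $G_\tau[\nabla\mu]\lesssim1$.
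\end{proof}

\subsection{Proof overview and discussion}
The terms $l\neq k$ in \eqref{eq:source} produce echoes of relative strength $\eps\kappa(\tau)\tau/|k|^2$. Under (P) one has
\begin{equation}\label{eq:threshold}
\frac{\kappa(\tau)\jb\tau}{|k|^2}\lesssim\frac{\jb\tau^{3+\beta}}{\jb{k,k\tau}^2}\leq X^{3+\beta},
\end{equation}
so that \eqref{eq:echo} absorbs them. This is the origin of the threshold for $\gamma$.

The term $l=k$ describes the change of the spatial mean. Its size is $\eps\kappa(\tau)/|k|^2$, which is unbounded, and no loss of regularity compensates for it. Instead, we show that the linear solution operator gains a factor $\kappa^{-1}$ at the price of three time derivatives. These cost three velocity moments, and restricting $\hat h$ to a line costs a fourth. For $q=\frac12$, we exploit the same gain in every term of the source.

\section{Linear damping}\label{sec:lin}

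Let $L_kS$ be the solution of \eqref{eq:volterra} with source $S$. We extend functions of time by zero to $\tau<0$, and let $P_k=\del_\tau+\theta|k|$ act on distributions on $\R$. Then $\phi=L_kS$ is the solution of $(P_k^2+\kappa)\phi=P_k^2S$ that vanishes for $\tau<0$.

Let $Y_0(\cdot,s)$ solve $y''+\kappa y=0$ with $y(s)=0$ and $y'(s)=1$. The function $Y_1(\tau,s)=\int_s^\tau Y_0(\tau,s')ds'$ solves $y''+\kappa y=1$ with vanishing data at $s$. Duhamel's formula gives
\begin{equation}\label{eq:L}
\begin{aligned}
L_kS(\tau)&=S(\tau)-\int_0^\tau e^{-\theta|k|(\tau-s)}Y_0(\tau,s)\kappa(s)S(s)\,ds\\
&=\int_{[0,\tau]}e^{-\theta|k|(\tau-s)}Y_j(\tau,s)\,(P_k^{2+j}S)(ds),\qquad j=0,1,
\end{aligned}
\end{equation}
where the second line holds whenever $P_k^{2+j}S$ is a locally finite measure.

\begin{prop}[Oscillator bounds]\label{prop:osc}
If $\kappa$ is positive and nondecreasing, then for $\tau\geq s$
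\[
|Y_0(\tau,s)|\leq\kappa(s)^{-1/2},\qquad|Y_1(\tau,s)|\leq2\kappa(s)^{-1}.
\]
If $\kappa'=\kappa/2$, both bounds hold with an additional factor $Ce^{-(\tau-s)/8}$. In this case, every solution of $y''+\kappa y=0$ satisfies $|y|+\kappa^{-1/2}|y'|\simeq e^{-\tau/8}(|y(0)|+|y'(0)|)$.
\end{prop}

\begin{proof}
Let $y$ be real with $y''+\kappa y=j\in\{0,1\}$, and set $Z=(y-j/\kappa,\,y'/\sqrt\kappa)$. Then
\[
Z_1'=\sqrt\kappa Z_2+\frac{j\kappa'}{\kappa^2},\qquad Z_2'=-\sqrt\kappa Z_1-\frac{\kappa'}{2\kappa}Z_2.
\]
Thus $|Z|+j/\kappa$ is nonincreasing. It dominates $|y|$, which proves the first claim.

Let $\kappa'=\kappa/2$. Discarding a bounded time interval, we may assume $\kappa\geq1$. Then $Q=|Z|^2+Z_1Z_2/(4\sqrt\kappa)$ is comparable to $|Z|^2$, and
\[
Q'=\big(-\tfrac14+O(\kappa^{-1/2})\big)Q+O\big(j\kappa^{-1}\sqrt Q\big).
\]
Since $\kappa^{-1/2}$ is integrable, $|Z(\tau)|\lesssim e^{-(\tau-s)/8}(|Z(s)|+j/\kappa(s))$, with a matching lower bound if $j=0$.
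\end{proof}

For the rest of this section we assume (P). We fix $\tau_*>0$, write $\|\cdot\|$ for the norm of $L^2(0,\tau_*)$, and set
\[
B_k(\tau)=\jb\tau^{\beta+2}|k|^{-1}A(\tau,k,k\tau).
\]

\begin{corollary}[Linear Gevrey estimates]\label{cor:lin}
Uniformly in $k\neq0$ and $\tau_*$,
\begin{equation}\label{eq:lin}
\|B_kL_kS\|\lesssim\Big\|\Big(1+\frac{\sqrt\kappa}{|k|}\Big)B_kS\Big\|,\qquad\|B_kL_kS\|\lesssim\frac1{|k|}\big\|\kappa^{-1}B_kP_k^3S\big\|,
\end{equation}
the latter provided that $P_k^3S\in L^2(-\infty,\tau_*)$.
\end{corollary}

\begin{proof}
By \eqref{eq:Asize} and \eqref{eq:diag}, $e^{-\theta|k|(\tau-s)}B_k(\tau)\lesssim e^{-c|k|(\tau-s)}B_k(s)$. Insert this and Proposition \ref{prop:osc} into \eqref{eq:L}, and apply Young's inequality.
\end{proof}

A change $b=b(v)$ of the background enters \eqref{eq:source} through the operator
\[
N_k[b]\psi(\tau)=\int_0^\tau(\tau-s)\hat b(k(\tau-s))\psi(s)\,ds.
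\]
The next lemma shows that it is a bounded perturbation, however large $\kappa$ becomes.

\begin{lemma}[Homogeneous perturbations]\label{lem:mean}
Let $\hat b(0)=0$, and let $\psi$ be supported in $[s_0,\tau_*]$ for some $s_0\geq0$. Then
\[
\|B_kL_kN_k[b](\kappa\psi)\|\lesssim G^-_{s_0}[b]\,\|B_k\psi\|.
\]
\end{lemma}

\begin{proof}
Normalise $G^-_{s_0}[b]=1$. Let $e=k/|k|$, $\varphi(y)=\hat b(ye)$, $g_u(y)=\widehat{w_{e,u}b}(ye)$ and $P=\del_y+\theta$. The definition of $w_{e,u}$ gives
\[
g_0=P\varphi,\qquad P^2\varphi=(P+iu)g_u\quad\text{for every }u\in\R.
\]
Restriction to a line maps $H^2(\R^3)$ to $H^1(\R)$. Hence, uniformly in $u$ and in integers $j\geq0$,
\begin{equation}\label{eq:trace}
\|g_u\|_{H^1(j-1,j+1)}\lesssim\jb j\,A(s_0,0,je)^{-1}.
\end{equation}
In the variable $y=|k|\tau$, the operator $|k|^{-1}P_k^3N_k[b]$ is convolution with $\nu=P^3(y_+\varphi)$. As $\varphi(0)=0$, we have for every $u$
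\[
\nu=2g_0(0)\delta_0+3\cdot\mathbf 1_{y>0}\,Pg_0+y_+(P+iu)Pg_u.
\]
The last product makes sense because $y_+$ is Lipschitz and $(P+iu)Pg_u\in H^{-1}_{\mathrm{loc}}$.

Take a smooth partition of unity $\chi_j=\chi(\cdot-j)$ with $\chi$ supported in $(-1,1)$, and test $\nu$ against $\chi_je^{iuy}$, using the same value of $u$ in the formula above. The last term contributes
\[
\int e^{iuy}\,Pg_u\,(\theta-\del_y)(y_+\chi_j)\,dy.
\]
By \eqref{eq:trace}, the Fourier transform of $\chi_j\nu$ is therefore bounded by $C\jb j^2A(s_0,0,je)^{-1}$. The same bound holds for the norm of convolution with $\chi_j\nu$ on $L^2$.

This convolution moves supports by $j+O(1)$ in $y$. By \eqref{eq:der}, $B_k$ varies by a bounded factor on unit intervals in $y$. By \eqref{eq:diag}, for $s\geq s_0$,
\[
B_k(s+j/|k|)\lesssim\jb j^{-4}A(s_0,0,je)B_k(s).
\]
Decomposing into unit intervals and summing over $j$, we find that $\mathcal U=|k|^{-1}B_kP_k^3N_k[b]B_k^{-1}$ is bounded on $L^2(s_0,\tau_*)$, uniformly in all parameters.

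The operator $\mathcal U$ is causal, so the same bound holds on each $L^2(s_0,\tau')$ with $\tau'\leq\tau_*$. The nonincreasing function $\kappa^{-2}$ is a positive superposition of the indicators of these intervals. It follows that $\|\kappa^{-1}\mathcal U(\kappa B_k\psi)\|\lesssim\|B_k\psi\|$, and the second estimate in \eqref{eq:lin} completes the proof.
\end{proof}

\section{Nonlinear damping}\label{sec:nonlin}

In this section we assume (P). We first replace $E$ in \eqref{eq:h} by its projection to the modes $|k|\leq n$. The truncated system has a global smooth solution, since its field is smooth and controlled by the conserved norm $\|\mu+h\|_{L^1}$. Equations \eqref{eq:volterra}--\eqref{eq:source} remain valid for $0<|k|,|l|\leq n$. All density modes below lie in this range, and all constants are independent of $n$.

Let $R^2=\sum_k\|B_k\hat\rho_k\|_{L^2(0,\tau_*)}^2$. We make the bootstrap assumption
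\begin{equation}\label{eq:boot}
R+\sup_{\tau\leq\tau_*}\sup_kA(\tau,k,k\tau)|\hat\rho_k(\tau)|\leq\sqrt\eps.
\end{equation}
The left side is continuous in $\tau_*$, and it is $O(\eps)$ at $\tau_*=0$.

\subsection{Bounds on the profile}

\begin{lemma}\label{lem:energy}
If \eqref{eq:boot} holds and $\eps$ is small, then
\[
H:=\sup_{\tau\leq\tau_*}G_\tau[h(\tau)]+\int_0^{\tau_*}G^-_\tau[\del_\tau h(\tau)]\,d\tau\lesssim\eps+R.
\]
\end{lemma}

\begin{proof}
Write $\mathsf E=E(\tau,x+\tau v)$ and $\mathcal E(\tau)=\|A(\tau,l,l\tau)\hat E_l\|_{\ell^2}$. By the Cauchy--Schwarz inequality, $\int_0^{\tau_*}\jb\tau\mathcal E\,d\tau\lesssim R$. By \eqref{eq:sub} and Young's inequality in $k$,
\begin{equation}\label{eq:prod}
\|A\,\widehat{\mathsf Ef}\|_{\ell^2L^2}\lesssim\mathcal E\,\|A\hat f\|_{\ell^2L^2}.
\end{equation}
Fix $w=w_{e,u}$. The functions $f_\alpha=v^\alpha wh$, $|\alpha|\leq2$, satisfy
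\begin{equation}\label{eq:falpha}
\del_\tau f_\alpha+\mathsf E\cdot\nabla^\tau f_\alpha=\mathsf E\cdot\Big((\nabla v^\alpha)wh+\frac{\nabla w}wf_\alpha-v^\alpha w\nabla\mu\Big).
\end{equation}
By Lemma \ref{lem:w}, the right side is $O(\mathcal E(1+\|wh\|_\tau))$ in the norm appearing in \eqref{eq:prod}.

Since $\nabla^\tau\mathsf E=0$, the operator $\mathsf E\cdot\nabla^\tau$ is skew-adjoint, and only its commutator with $A$ enters the energy estimate. Let $\zeta=(k,\xi)$, $\zeta_l=(l,l\tau)$ and $\zeta'=\zeta-\zeta_l$. Suppressing $\tau$ in $A$, we claim that for every $N$
\[
|\xi-k\tau|\,|A(\zeta)-A(\zeta')|\lesssim_N\jb\tau A(\zeta_l)A(\zeta')\Big(\jb{\zeta_l}^{-N}\jb\zeta^{\gamma/2}\jb{\zeta'}^{\gamma/2}+\jb{\zeta'}^{-N}\Big).
\]
Indeed, $|\xi-k\tau|\leq\jb\tau\jb{\zeta'}$. If $\jb{\zeta_l}\geq\frac12\jb{\zeta'}$, the claim follows from \eqref{eq:sub}. Otherwise $\jb\zeta\simeq\jb{\zeta'}$, and \eqref{eq:der} gives
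\[
|A(\zeta)-A(\zeta')|\lesssim\jb{\zeta_l}\jb{\zeta'}^{\gamma-1}\max\{A(\zeta),A(\zeta')\},
\]
after which we again use \eqref{eq:sub}.

By \eqref{eq:boot}, $A(\zeta_l)|\hat E_l|\lesssim\sqrt\eps\jb\tau^\beta$. For large $N$, the commutator thus contributes at most
\[
C\sqrt\eps\jb\tau^{-2}\|\jb\zeta^{\gamma/2}A\hat f_\alpha\|_{\ell^2L^2}^2+C\jb\tau\mathcal E\|A\hat f_\alpha\|_{\ell^2L^2}^2.
\]
By \eqref{eq:der}, the first term is absorbed by the term containing $\del_\tau A$. Consequently,
\[
\frac d{d\tau}\|wh\|_\tau\lesssim\jb\tau\mathcal E(1+\|wh\|_\tau).
\]
For given $E$, \eqref{eq:falpha} is a closed linear system for the $f_\alpha$. The computation is justified by projecting this system to $|\zeta|\leq M$, which preserves skew-adjointness and commutes with $A$, and letting $M\to\infty$.

Gronwall's inequality and \eqref{eq:sob} now give $G_\tau[h]\lesssim\eps+R$. Finally, we write $\mathsf E\cdot\nabla^\tau f_\alpha=\nabla^\tau\cdot(\mathsf Ef_\alpha)$ in \eqref{eq:falpha} and use \eqref{eq:prod}. This yields $G^-_\tau[\del_\tau h]\lesssim\jb\tau\mathcal E(1+G_\tau[h])$, which we integrate.
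\end{proof}

\subsection{Bounds on the source}

\begin{lemma}\label{lem:density}
Under \eqref{eq:boot}, one has $R\lesssim\eps+HR$.
\end{lemma}

\begin{proof}
We split $\hat\rho_k=L_kS_k$ according to \eqref{eq:source}. Since $|\hhin(\zeta)|\lesssim\eps e^{-\lambda_0\jb\zeta^\gamma}$, the datum contributes $O(\eps)$ to $R$, by \eqref{eq:Asize} and the first estimate in \eqref{eq:lin}.

\emph{The term $l=k$.} Let $\bar h$ be the spatial mean of $h$. Writing $\bar h(s)=\bar h(0)+\int_0^s\del_\tau\bar h(s_0)ds_0$, we see that this term equals
\[
-N_k[\bar h(0)](\kappa\hat\rho_k)-\int_0^{\tau_*}N_k[\del_\tau\bar h(s_0)]\big(\mathbf 1_{[s_0,\tau_*]}\kappa\hat\rho_k\big)\,ds_0.
\]
Both $\bar h(0)$ and $\del_\tau\bar h$ have integral zero. By Lemma \ref{lem:mean}, the contribution is $O(HR)$.

\emph{The terms $l\neq k$.} Put $b_l=B_l|\hat\rho_l|$ and $c_j(s)=\sup_\xi A(s,j,\xi)|\hat h(s,j,\xi)|$. By \eqref{eq:sob}, $\|c(s)\|_{\ell^2}\lesssim H$. We use the first estimate in \eqref{eq:lin}, then \eqref{eq:sub} and the notation of Lemma \ref{lem:A}. It suffices to bound, for some large $N$, the $\ell^2_kL^2_\tau$ norm of
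\begin{equation}\label{eq:off}
\sum_{l\neq k}\int_0^\tau\mathsf M\,\big(d^{-N}+\jb{l,ls}^{-N}\big)\,b_l(s)\,c_{k-l}(s)\,ds,
\end{equation}
where
\[
\mathsf M=\Big(1+\frac{\sqrt{\kappa(\tau)}}{|k|}\Big)\kappa(s)(\tau-s)\Big(\frac{\jb\tau}{\jb s}\Big)^{\beta+2}e^{-\cD}.
\]
From $|k|(\tau-s)\leq d\jb s$ and \eqref{eq:threshold} we get $\kappa(s)(\tau-s)\lesssim|k|dX^{3+\beta}$ and $\kappa(\tau)/|k|^2\lesssim X^{3+\beta}$. Hence \eqref{eq:time} and \eqref{eq:echo} give the first of the bounds
\[
\mathsf M\lesssim|k|d^{C},\qquad\mathsf M\lesssim\jb\tau^{-1}\jb s^{C},
\]
with $C=C(\beta)$. The second follows from \eqref{eq:time} alone.

The part of \eqref{eq:off} containing $d^{-N}$ acts on $b$ with a kernel of size $O(H|k|d^{-6})$. Since $|k|\lesssim|l|\jb{k-l}$,
\[
\sup_{l,s}\sum_k\int|k|d^{-6}\,d\tau+\sup_{k,\tau}\sum_l\int|k|d^{-6}\,ds\lesssim1,
\]
and Schur's test bounds this part by $CHR$. At fixed $\tau$, the $\ell^2_k$ norm of the other part is at most
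\[
C\jb\tau^{-1}H\sum_l\int_0^{\tau_*}\jb l^{-2}\jb s^{-1}b_l(s)\,ds\lesssim\jb\tau^{-1}HR,
\]
which is square integrable in $\tau$.
\end{proof}

\subsection{Closing the bootstrap argument}\label{subsec:close}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(P)}]
Lemmas \ref{lem:energy} and \ref{lem:density} give $R+H\lesssim\eps$. By \eqref{eq:sob}, the left side of \eqref{eq:boot} is then $O(\eps)$. For small $\eps$, these bounds therefore hold for all $\tau_*$, uniformly in $n$. On bounded time intervals, they and the equation also bound $\jb v^2\del_\tau h$ in every Sobolev space. Thus a subsequence of the $\hat h$ converges locally uniformly, and we may pass to the limit in \eqref{eq:N}. The limit is a global solution with $\|h(\tau)\|_\tau\lesssim\eps$. Now \eqref{eq:main1} follows from \eqref{eq:Asize} and \eqref{eq:sob}.

The density estimate in \eqref{eq:main2} is immediate from \eqref{eq:main1}. By \eqref{eq:h} and \eqref{eq:main1}, we also have
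\[
\|\del_\tau h\|_{\lambda,\gamma,2}\lesssim\jb\tau\sum_le^{\lambda\jb{l,l\tau}^\gamma}|\hat E_l|\,\big(1+\|\jb\nabla h\|_{\lambda,\gamma,2}\big)\lesssim\eps\jb\tau^{-2}e^{-(\lambda_1-\lambda)\jb\tau^\gamma}.
\]
Integration in time produces $h_\infty$ and completes the proof of \eqref{eq:main2}.
\end{proof}

\section{Damping at the critical expansion rate}\label{sec:crit}

We now assume (C) and write $\theta'=\theta-\frac38$. Powers of $\kappa$ can no longer be absorbed by \eqref{eq:echo}, so we need three derivatives of $\hat h$ along every line. For continuous $\phi:\R^3\to\mathbb C$, let
\[
[\phi](\xi)=\sup_{|e|=1}\Big(\|\phi_e\|_{W^{2,\infty}(-2,2)}+\operatorname{Var}_{(-2,2)}\phi_e''\Big),\qquad\phi_e(y)=\phi(\xi+ye).
\]
For functions of further variables, the bracket acts in $\xi$.

\begin{lemma}\label{lem:bracket}
One has $[\hhin](k,\xi)\lesssim\eps e^{-\lambda_0\jb{k,\xi}}$ and $[\xi_i\hat\mu](\xi)\lesssim\jb\xi e^{-\theta|\xi|}$.
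\end{lemma}

\begin{proof}
The first bound holds because restriction to a line maps $H^4(\R^3)$ to $H^3(\R)$. The second is clear for $|\xi|\geq3$. Near the origin, $e^{-\theta|\xi|}$ is a smooth function plus $|\xi|$ times a smooth function, so it suffices to treat $\xi_i|\xi|$. On a line at distance $\sigma>0$ from the origin, this is a combination with bounded coefficients of the functions $\sigma^2F(y/\sigma)$, where $F(y)=y\jb y$ or $F(y)=\jb y$. In both cases $F''$ is bounded and $F'''$ is integrable. The resulting bounds are independent of $\sigma$, and they persist for $\sigma=0$.
\end{proof}

For $k\neq0$, put $\Phi_k^f(\tau)=\kappa(\tau)|k|^{-2}\hat f(\tau,k,k\tau)$. Let $\cX$ be the space of real $f$ such that $\hat f$ is continuous, $\hat f(\tau,0,0)=0$ and
\[
\|f\|_\cX=\sup_{\tau,k,\xi}A(\tau,k,\xi)[\hat f](\tau,k,\xi)+\sup_{\tau,\,k\neq0}\jb\tau A(\tau,k,k\tau)|\Phi_k^f(\tau)|<\infty.
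\]
The bracket is lower semicontinuous under locally uniform convergence, so $\cX$ is complete.

\begin{prop}\label{prop:crit}
For $f,g\in\cX$, the solution of the linear equation $h=\hin+\cN(h,\mu)+\cN(f,g)$ satisfies $\|h\|_\cX\lesssim\eps+\|f\|_\cX\|g\|_\cX$.
\end{prop}

\begin{proof}
The equation is solved by first determining $\hat\rho_k=L_kS_k$, where now
\[
S_k(\tau)=\hhin(k,k\tau)-\sum_{l\neq0}(k\cdot l)\int_0^\infty\Phi_l^f(s)\,n_{l,s}(\tau)\,ds,\quad n_{l,s}(\tau)=(\tau-s)_+\hat g(s,k-l,k\tau-ls).
\]

\emph{Step 1: A bound without $\kappa$.} We have $P_k^2n_{l,s}=\hat g(s,k-l,(k-l)s)\,\delta_s+m_{l,s}$, with
\[
m_{l,s}(\tau)=\mathbf 1_{\tau>s}\big(2P_k+(\tau-s)P_k^2\big)\big(\hat g(s,k-l,k\tau-ls)\big).
\]
The function $m_{l,s}$ has locally bounded variation. On $[\tau-|k|^{-1},\tau]$, the measure $P_km_{l,s}$ vanishes if $s>\tau$, and otherwise has mass at most
\[
C|k|\jb{k(\tau-s)}[\hat g](s,k-l,k\tau-ls).
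\]
Similarly, $P_k^2$ applied to the datum term gives a distribution supported at $\tau=0$ plus a function $m$, and $P_km$ has mass $O(|k|^2[\hhin](k,k\tau))$ on the same interval. The distribution at $\tau=0$ contributes $e^{-\theta|k|\tau}y(\tau)$ to $\hat\rho_k$, where $y''+\kappa y=0$ and $|y(0)|+|y'(0)|\lesssim|k|[\hhin](k,0)$.

We use the kernel $Y_0$ in \eqref{eq:L} for the terms with $\delta_s$, and the kernel $Y_1$ for $m$ and $m_{l,s}$. Proposition \ref{prop:osc} gives
\[
\kappa(\tau)|Y_1(\tau,s)|+\frac{\kappa(\tau)}{\kappa(s)}|Y_0(\tau,s)|\lesssim e^{3(\tau-s)/8}.
\]
With $\tau_j=\tau-j/|k|$, we obtain
\begin{equation}\label{eq:Phi}
\begin{aligned}
|\Phi_k^h(\tau)|\lesssim{}&e^{-\theta'|k|\tau}[\hhin](k,0)+\int_0^\tau e^{-\theta'|k|(\tau-s)}U_k(s)\,ds\\
&+\sum_{0\leq j\leq|k|\tau}e^{-\theta'j}\big([\hhin](k,k\tau_j)+V_k(\tau_j)\big),
\end{aligned}
\end{equation}
where
\begin{align*}
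U_k(s)&=|k|^{-1}\sum_{l\neq0,k}|l||k-l|^2|\Phi_l^f(s)||\Phi_{k-l}^g(s)|,\\
V_k(\tau)&=\sum_{l\neq0}\int_0^\tau|l|\jb{k(\tau-s)}|\Phi_l^f(s)|\,[\hat g](s,k-l,k\tau-ls)\,ds.
\end{align*}

\emph{Step 2: The potential.} Let $\tilde B_k(\tau)=\jb\tau A(\tau,k,k\tau)$ and $\Pi=\|f\|_\cX\|g\|_\cX$. By \eqref{eq:sub}, $\tilde B_kU_k\lesssim|k|\Pi$ and
\[
\tilde B_k(\tau)V_k(\tau)\lesssim_N\Pi\sum_{l\neq0}\int_0^\tau|l|\,\mathsf M'\big(d^{-N}+\jb{l,ls}^{-N}\big)ds,\qquad\mathsf M'=\frac{\jb\tau}{\jb s}\jb{k(\tau-s)}e^{-\cD}.
\]
We have $\mathsf M'\lesssim d^2$. For $l=k$ this holds because $d=\jb{k(\tau-s)}$. For $l\neq k$ it follows from $|k|(\tau-s)\leq d\jb s$ and \eqref{eq:echo}, since $X=\jb\tau$. We also have $\mathsf M'\lesssim\jb s$, by \eqref{eq:time} and the bound $\cD\gtrsim\jb\tau^{-1/4}|k|(\tau-s)$ from \eqref{eq:der}. Hence $\tilde B_kV_k\lesssim\Pi$.

As $\lambda_0\leq\theta'$, one has $e^{-\theta'|k|(\tau-s)}\tilde B_k(\tau)\lesssim e^{-c|k|(\tau-s)}\tilde B_k(s)$. Therefore \eqref{eq:Phi} and Lemma \ref{lem:bracket} give $\tilde B_k|\Phi_k^h|\lesssim\eps+\Pi$.

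\emph{Step 3: The profile.} By \eqref{eq:sub}, Lemma \ref{lem:bracket} and Step 2,
\[
A[\widehat{\cN(h,\mu)}](\tau,k,\xi)\lesssim(\eps+\Pi)\int_0^\tau|k|e^{-c|\xi-ks|}ds\lesssim\eps+\Pi.
\]
Let $r=\jb{k,\xi}$ and $r'=\jb{k-l,\xi-ls}$. Since $\jb{\xi-ks}\lesssim\jb s\min\{r,r'\}$, \eqref{eq:sub} gives
\[
A[\widehat{\cN(f,g)}](\tau,k,\xi)\lesssim\Pi\sum_{l\neq0}\int_0^\tau|l|\Big((r')^{-6}+r\jb{l,ls}^{-6}e^{\Lambda(\tau,r)-\Lambda(s,r)}\Big)ds.
\]
The first term integrates to $O(\jb{k-l}^{-5})$. For the second, \eqref{eq:der} shows that $\sum_l|l|\,r\jb{l,ls}^{-6}\lesssim-\del_s\Lambda(s,r)$, so its integral is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(C)}]
By Proposition \ref{prop:crit} and bilinearity, the map $f\mapsto h$ obtained by taking $g=f$ is a contraction on a ball of radius $C\eps$ in $\cX$. Its fixed point solves \eqref{eq:h}. The bracket controls all $\xi$-derivatives of order at most two, so \eqref{eq:Asize} yields \eqref{eq:main1}. Then \eqref{eq:main2} follows as in Section \ref{subsec:close}.
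\end{proof}

\begin{remark}[The decay rate]\label{rem:rate}
For $\lambda_0=\theta-\frac38$, we obtain $|\rho|\lesssim\eps t^{-p}$ for any prescribed $p<\theta+\frac18$. No exponent above $\theta+\frac18$ is possible. Indeed, such a bound would pass to the linearised equation as $\eps\to0$. If $|k|=1$ and $\hhin(k,k\tau)$ is a narrow positive bump in $\tau$, then by \eqref{eq:L} the function $e^{\theta\tau}\hat\rho_k$ is eventually a nonzero solution of $y''+\kappa y=0$. Its amplitude is comparable to $e^{-\tau/8}$ by Proposition \ref{prop:osc}. In particular, \eqref{eq:main1} with $\lambda_1>0$ requires $\theta>\frac38$.
\end{remark}

\section{Failure of damping}\label{sec:sharp}

Let $a(t)=t^q$ and $\gamma<1$. We use data that depend on $x$ only through $x_1$. Equation \eqref{eq:N} then closes on the frequencies $(ke_1,\xi e_1)$, which we denote by $(k,\xi)\in\Z\times\R$.

\subsection{Common setup}
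Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $p(\xi)=\chi(\xi)e^{-\theta\xi/2}$. For $k\neq0$, let $\phi_{k,\eta}$ be the real Schwartz function whose only nonzero modes are
\[
\hat\phi_{k,\eta}(\pm ke_1,\xi_1,\xi_2,\xi_3)=p(\pm\xi_1-\eta)\,e^{-(\xi_2^2+\xi_3^2)/2}.
\]
Uniformly in $k$ and $\eta$, we have $|\phi_{k,\eta}|\lesssim\mu$ and $\|\phi_{k,\eta}\|_{\lambda_0,\gamma,m}\lesssim e^{\lambda_0\jb{k,\eta}^\gamma}$. Both counterexamples have the form
\begin{equation}\label{eq:data}
\hin=b+z\phi_{k_0,\eta},\qquad\eta=k_0\tau_0,
\end{equation}
where $\hat b(k,k\tau)=0$ for all $k$ and all $\tau\geq0$. No field is generated before time $\tau_0$, so $h(\tau)=\hin$ for $\tau\leq\tau_0$.

To compare pointwise and unweighted $L^2$ bounds, we use
\begin{equation}\label{eq:interp}
|\hat f(k,\xi)|^4\lesssim e^{-\lambda\jb{k,\xi}^\gamma}\|f\|_{\lambda,\gamma,0}\,\|\jb v^{1/2}f\|_{L^1}^3.
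\end{equation}
To see this, let $I=\|\jb v^{1/2}f\|_{L^1}$. The function $\hat f$ is $\frac12$-H\"older in $\xi$ with norm $O(I)$, so it retains half its modulus on a ball in $\R^3$ of radius $c(|\hat f(k,\xi)|/I)^2$. Integrating over this ball gives \eqref{eq:interp}.

For admissible data depending only on $(x_1,v)$, conservation of mass gives $|\hat\rho_k|\leq1$ and $\|E\|_{L^\infty}\lesssim\kappa$. Following characteristics, we obtain
\begin{equation}\label{eq:moment}
\|\jb v^{1/2}h(\tau)\|_{L^1}\lesssim\|\jb v^{1/2}\hin\|_{L^1}+\jb\tau\kappa(\tau).
\end{equation}

\subsection{Echo chains}

\begin{prop}[Norm inflation below the threshold]\label{prop:echo}
Let $q\in(0,\frac12]$, $0<\gamma<\gamma_q$, $m\geq0$ and $\lambda_0,\eps_0>0$. There is a sequence of admissible data with $\|\hin\|_{\lambda_0,\gamma,m}\leq\eps_0$, and a sequence of times $\tau_*$, along which $\|h(\tau_*)\|_{\lambda,\gamma,0}\to\infty$ for every $\lambda>0$.
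\end{prop}

\begin{proof}
Take $b=-\eps\phi_{-1,0}$ in \eqref{eq:data}, with $\eps\in(0,1)$ fixed so small that $|b|\leq\mu/2$ and $\|b\|_{\lambda_0,\gamma,m}\leq\eps_0/2$. We let $\tau_0\to\infty$ and choose
\[
k_0=\bigg\lfloor\sqrt{\frac{\kappa(\tau_0)\tau_0}{\log\tau_0}}\bigg\rfloor,\quad M=\frac{\kappa(\tau_0)\tau_0}{k_0^2},\quad n=\bigg\lceil\frac{2\lambda_0\eta^\gamma}{\log M}\bigg\rceil,\quad\tau_1=\frac{\eta+2n+2}{k_0-n}.
\]
Here $n$ will be the number of echoes and $M$ their strength. We have $M\to\infty$, $n=o(\eta^\gamma)$ and $k_0=\eta^{\gamma_q-o(1)}$. As $\gamma<\gamma_q$, it follows that $n/k_0\leq\eta^{-c}$. Using $\tau_0=O(\log\eta)$ if $q=\frac12$, we deduce
\begin{equation}\label{eq:window}
\tau_1-\tau_0=(1+o(1))\frac{n\tau_0}{k_0},\qquad\kappa(\tau_1)\leq2\kappa(\tau_0)=o(k_0^2).
\end{equation}
Write $\phi=\phi_{k_0,\eta}$. On $[\tau_0,\tau_1]$, the function $u=h-b$ has to solve
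\begin{equation}\label{eq:u}
u=z\phi+\cN(u,\mu+b)+\cN(u,u),
\end{equation}
with all time integrals starting at $\tau_0$.

\emph{Step 1: An upper bound.} For a large constant $C_*$, set $\Gamma_0=k_0/\tau_0$, $\Gamma_1=\tau_0^{-2}\log(C_*M)$ and
\[
Q(\tau,k,\xi)=e^{(\tau_1-\tau)(\Gamma_0+\Gamma_1(|k|+|\xi|))},\qquad\|f\|_Q=\sum_{k\in\Z}\ \sup_{\tau_0\leq\tau\leq\tau_1,\ \xi\in\R}Q|\hat f|.
\]
By \eqref{eq:window}, $(\tau_1-\tau_0)\Gamma_1\to0$, and
\begin{equation}\label{eq:Qsize}
\|\mu+b\|_Q=e^{O(n)},\qquad\|\phi\|_Q=M^{(1+o(1))n}=e^{(2\lambda_0+o(1))\eta^\gamma}.
\end{equation}
The weight $Q$ is submultiplicative in $(k,\xi)$, and $|\xi-ks|\leq\tau_1(|k|+|\xi|)$. Integrating the factor $e^{-(\tau-s)\Gamma_1(|k|+|\xi|)}$ in \eqref{eq:N}, we get
\begin{equation}\label{eq:bil}
\|\cN(f,g)\|_Q\leq\frac{\kappa(\tau_1)\tau_1}{\Gamma_1}\,\|g\|_Q\sum_{l\neq0}\sup_sQ(s,l,ls)|\hat f(s,l,ls)|.
\end{equation}
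The prefactor is polynomially bounded in $\eta$.

Consider the linear equation $u=f+\cN(u,\mu+b)$. For $k\geq1$, the mode $l=k-1$ does not contribute to its density, because $\hat b(1,\xi)=0$ for $\xi\geq0$. Thus
\begin{equation}\label{eq:chain}
\hat\rho_k=L_k\big(\hat f(\tau,k,k\tau)+T_k\hat\rho_{k+1}\big),\qquad T_k\psi(\tau)=\frac\eps{k+1}\int_{\tau_0}^\infty\kappa(s)(s+y)p(y)\psi(s)\,ds,
\end{equation}
where $y=k\tau-(k+1)s$. Here $k(\tau-s)=s+y$, so the integrand vanishes unless $\tau-s\geq\tau_0/k$. The modes $k\leq-1$ satisfy the mirror image of \eqref{eq:chain}.

We measure $\hat\rho_k$ in the norm $\sup_\tau Q(\tau,k,k\tau)|\hat\rho_k(\tau)|$. By \eqref{eq:L} and Proposition \ref{prop:osc}, the norm of $L_k$ is $O(1+k_0/k)$. On the support of the integrand in $T_k$,
\[
\frac{Q(\tau,k,k\tau)}{Q(s,k+1,(k+1)s)}\leq e^{-(\tau-s)(\Gamma_0+\Gamma_1k\tau)}e^{\theta y/4}\leq\frac{e^{-k_0/k}e^{\theta y/4}}{C_*M}.
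\]
Changing variables from $s$ to $y$, we find that the norm of $L_kT_k$ is at most
\[
\frac C{C_*}\Big(1+\frac{k_0}k\Big)\Big(\frac{k_0}k\Big)^2e^{-k_0/k}\leq\frac12
\]
for all $k\geq1$, once $C_*$ is large. A Neumann series solves \eqref{eq:chain}, and \eqref{eq:bil} then gives a solution operator $u=\mathcal Sf$ of norm at most $e^{o(\eta^\gamma)}$.

By \eqref{eq:bil} and the contraction principle, there is therefore $K=e^{o(\eta^\gamma)}\geq1$ with the following property. If $\varsigma=z\|\phi\|_Q\leq1/K$, then \eqref{eq:u} has a solution with
\begin{equation}\label{eq:remainder}
\|u-z\mathcal S\phi\|_Q\leq K\varsigma^2.
\end{equation}
Its field is real, and analytic in $x_1$ for $\tau<\tau_1$. Transport $\mu+\hin$ by this field. By uniqueness for the linear transport equation, the resulting perturbation has Fourier transform $\hat b+\hat u$ on the frequencies under consideration. It is thus the solution of \eqref{eq:h} on $[0,\tau_1)$.

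\emph{Step 2: A lower bound.} Let $k_0-n\leq k\leq k_0$, and suppose that $e^{\theta k\tau/2}S(\tau)$ is nonnegative and nondecreasing. Then \eqref{eq:L} and \eqref{eq:window} imply, for $\tau\leq\tau_1$,
\[
|L_kS-S|\leq\frac{2\sqrt{\kappa(\tau_1)}}{\theta k}\,S\leq\frac12S.
\]
The hypothesis on $S$ holds for $S=p(k_0\tau-\eta)$ with $k=k_0$. It also holds for $S=T_k\psi$ whenever $\psi\geq0$, since $(s+y)\chi(y)$ is nonnegative and nondecreasing in $y$.

Let $\varrho_j(\xi)$ be the density of $\mathcal S\phi$ in the mode $k_0-j$ at time $\xi/(k_0-j)$. The modes $k>k_0$ vanish. For $1\leq j\leq n$ and times up to $\tau_1$, we obtain inductively
\[
\varrho_0(\xi)\geq\tfrac12p(\xi-\eta),\qquad\varrho_j\geq\tfrac12\eps M\,p*\varrho_{j-1}.
\]
The $(n+1)$-fold convolution of $p$ has mass at least $(\int_1^2p)^{n+1}$ on $(n+1,2n+2)$. Hence there is $\xi_*\in(\eta,\eta+2n+2)$ with $\varrho_n(\xi_*)\geq M^ne^{-O(n)}$. The corresponding time $\tau_*=\xi_*/(k_0-n)$ is less than $\tau_1$.

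\emph{Step 3: Conclusion.} By \eqref{eq:Qsize}, the number $D=\min\{1,\varrho_n(\xi_*)/\|\phi\|_Q\}$ is $e^{-o(\eta^\gamma)}$. Choose $z>0$ so that $\varsigma=D/(2K)$. Then \eqref{eq:remainder} gives
\[
|\hat h(\tau_*,k_0-n,\xi_*)|\geq\frac{D^2}{4K}=e^{-o(\eta^\gamma)}.
\]
By \eqref{eq:interp} and \eqref{eq:moment}, $\|h(\tau_*)\|_{\lambda,\gamma,0}\geq e^{(\lambda-o(1))\eta^\gamma}$. On the other hand, $z\leq\|\phi\|_Q^{-1}$, so $\|z\phi\|_{\lambda_0,\gamma,m}\leq e^{-(\lambda_0-o(1))\eta^\gamma}$. For large $\tau_0$, the data are therefore admissible and have norm at most $\eps_0$.
\end{proof}

\subsection{Unstable tails}
As $\kappa$ increases, each mode $k$ passes through every sufficiently large value of the coupling $\kappa/k^2$. A background that is unstable for just one such value therefore amplifies all high modes in turn.

\begin{prop}[Necessity of four moments]\label{prop:tail}
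Let $q\in(0,\frac12)$, $\gamma\in(0,1)$ and $0\leq m<4$. Then uniform damping fails in the class $(\gamma,m)$.
\end{prop}

\begin{proof}
Suppose that it holds, with constants as in Definition \ref{def:uniform}.

\emph{Step 1: An unstable background.} Let $\mathsf g$ be the standard Gaussian density on $\R$. For $J>0$ and large $V$, put
\[
b=JV^{-3}\Big(V^{-2}\mathsf g(v_1-V)\mathsf g(v_2/V)\mathsf g(v_3/V)-\mathsf g(v_1)\mathsf g(v_2)\mathsf g(v_3)\Big).
\]
Then $b$ has zero mean, $\mu+b\geq\mu/2$, and $\|b\|_{\lambda_0,\gamma,m}\lesssim JV^{m-4}$ by interpolation between $m=0$ and $m=4$. For $\Omega=V+\omega$ with $\omega\in\R$, and for $j\in\Z\setminus\{0\}$, define
\[
K_j(y)=\Omega^2y_+(\hat\mu+\hat b)(jy),\qquad D_j(\nu)=1+\int_0^\infty K_j(y)e^{-\nu y}dy.
\]
With $\ell(w)=\int_0^\infty ye^{-y^2/2-wy}dy$, one computes
\[
D_1(\nu)=1+\Omega^2\Big((\nu+\theta)^{-2}+JV^{-3}\big(\ell(\nu+iV)-\ell(\nu)\big)\Big).
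\]
Therefore, as $V\to\infty$ and locally uniformly in $\operatorname{Re}w>0$,
\[
VD_1(w-iV)\longrightarrow2i(w+\theta)-2\omega+J\ell(w).
\]
Since $\ell'(1)<0$, there is $w_0$ with $\operatorname{Re}w_0=1$ and $\operatorname{Im}\ell(w_0)<0$. Choose $J>0$ and then $\omega$ so that the limit vanishes at $w_0$. By Hurwitz's theorem, we can fix $V$ such that $\|b\|_{\lambda_0,\gamma,m}\leq\eps_0/2$ and $D_1(\nu_*)=0$ for some $\nu_*$ with $\operatorname{Re}\nu_*>0$. Taking $\chi'$ concentrated near $0$, we also arrange that $\int p(y)e^{-\nu_*y}dy\neq0$.

The functions $D_j$ have countably many zeros in the right half-plane. Fix $\sigma\in(0,\operatorname{Re}\nu_*)$ such that none of them has real part $\sigma$, and let $\|\cdot\|_\sigma$ be the norm of $L^1(\R,e^{-\sigma y}dy)$. By Wiener's lemma, each operator $\psi\mapsto\psi+K_j*\psi$ is invertible on this space. The inverses are uniformly bounded, because $\|K_j\|_{L^1}\lesssim j^{-2}$.

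\emph{Step 2: A contradiction.} Let $k_0\to\infty$, and determine $\tau_0\simeq k_0^{2/\beta}$ by $\kappa(\tau_0)=\Omega^2k_0^2$. Take the data \eqref{eq:data} with $z=e^{-2\lambda_0\eta^\gamma}$. For large $k_0$, they are admissible and have norm at most $\eps_0$. By uniqueness, only modes in $k_0\Z$ occur in the solution.

Define $Y\simeq\eta^\gamma$ by $e^{-\sigma Y}=z^2$, and consider the times $\tau=\tau_0+y/k_0$ with $0\leq y\leq Y$. Since $\gamma<1$, we have $\tau/\tau_0\to1$, and thus $\kappa(\tau)/k_0^2\to\Omega^2$ uniformly. As $h(\tau_0)=\hin$, \eqref{eq:uniform} gives $\|h(\tau)-b\|_{\lambda,\gamma,0}\lesssim e^{-\lambda\tau_0^\gamma}$. By \eqref{eq:interp} and \eqref{eq:moment}, it follows that
\begin{equation}\label{eq:close}
|(\hat h-\hat b)(\tau,k,\xi)|\lesssim_Nk_0^{-N}\jb k^{-3}\qquad\text{for every }N.
\end{equation}
Let $\varrho_j(y)=\mathbf 1_{[0,Y]}(y)\hat\rho_{jk_0}(\tau_0+y/k_0)$. Equations \eqref{eq:volterra}--\eqref{eq:source} take the form
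\begin{equation}\label{eq:frozen}
\varrho_j+K_j*\varrho_j=z\mathbf 1_{|j|=1}\mathbf 1_{[0,Y]}\,p+e_j+\mathbf 1_{y>Y}K_j*\varrho_j\qquad\text{on }\R.
\end{equation}
Here $e_j$ is supported in $[0,Y]$ and collects the terms containing $\kappa/k_0^2-\Omega^2$ or $\hat h-\hat b$. Using \eqref{eq:close} and $|j/j'|\lesssim\jb{j-j'}$, we find
\[
\sum_j\|e_j\|_\sigma\leq\big(o(1)+C_NY^2k_0^{-N}\big)\sum_j\|\varrho_j\|_\sigma=o(1)\sum_j\|\varrho_j\|_\sigma.
\]
Since $|\varrho_j|\leq1$, the last term in \eqref{eq:frozen} has norm $O(j^{-2}z^2)$. Uniform invertibility now gives $\sum_j\|\varrho_j\|_\sigma\lesssim z$, and hence $\|e_1\|_\sigma=o(z)$.

Finally, integrate \eqref{eq:frozen} for $j=1$ against $e^{-\nu_*y}$. All terms are supported in $y\geq0$, and the left side gives zero because $D_1(\nu_*)=0$. We are left with
\[
0=z\int_0^\infty p(y)e^{-\nu_*y}dy+o(z),
\]
which is impossible.
\end{proof}

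\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\gamma_q\leq\gamma<1$ and $m\geq4$, then $q<\frac12$, and \eqref{eq:main2} with $\lambda=\lambda_1/2$ gives uniform damping. If $\gamma<\gamma_q$, Proposition \ref{prop:echo} contradicts \eqref{eq:uniform} with $\tau=0$. In the remaining case we have $q<\frac12$ and $m<4$, and Proposition \ref{prop:tail} applies.
\end{proof}

\end{document}
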